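# An exact Frostman lemma for the modified lower box dimension of analytic sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Falconer and Zhang gave a Frostman-type characterisation of the modified lower box dimension of compact subsets of $\mathbb R^d$. We prove a stronger characterisation for all analytic subsets of complete separable metric spaces. It is exact at the level of gauge functions, and it needs neither subsequences of scales nor a condition on supports. We also show that every analytic set of non-$\sigma$-finite Hewitt–Stromberg measure contains a compact set of non-$\sigma$-finite measure which has no subset of finite positive measure. In particular, modified lower box dimension is inner regular on analytic sets, which answers a question of Järvenpää, Myllyoja and Seuret. Finally, deleting the support condition from the Falconer–Zhang formula gives exactly Zindulka's directed lower packing dimension.

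## 1. Introduction

### 1.1 Notation

Throughout, $(X,\rho)$ is a complete separable metric space and $B(x,r)$ is the closed ball. A nonempty set is *analytic* if it is a continuous image of a complete separable metric space. Borel sets are analytic.

Let $\mathcal P(E)$ be the set of Borel probability measures with compact support contained in $E$. For such a measure put
$$m_\mu(r)=\sup_{x\in X}\mu(B(x,r)),\qquad I_\mu(r)=\int\mu(B(x,r))\,d\mu(x)\le m_\mu(r).$$

A set is *$r$-separated* if its distinct points are more than $r$ apart. Let $M_r(A)\le\infty$ be the supremum of the cardinalities of finite $r$-separated subsets of $A$. The lower box dimension and the modified lower box dimension are
$$\underline{\dim}_{\rm B}A=\liminf_{r\to0}\frac{\log M_r(A)}{-\log r},\qquad 
\underline{\dim}_{\rm MB}E=\inf\Big\{\sup_i\underline{\dim}_{\rm B}E_i:E\subset\bigcup_{i=1}^\infty E_i\Big\}.$$

A *gauge* is a continuous nondecreasing function $h:(0,\infty)\to(0,\infty)$ with $h(0+)=0$. The *Hewitt–Stromberg measure* $\nu^h$ is defined by
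$$\nu_0^h(A)=\liminf_{r\to0}M_r(A)h(r),\qquad 
\nu^h(E)=\inf\Big\{\sum_i\nu^h_0(E_i):E\subset\bigcup_{i=1}^\infty E_i\Big\}.$$
It is a metric outer measure, so Borel sets are measurable [Z, §2]. For $h(r)=r^s$ we write $\nu^s$. The critical exponent of these measures is $\underline{\dim}_{\rm MB}$.

A *scale sequence* is a sequence $(r_k)_{k\ge1}$ decreasing strictly to $0$. Given $\varphi:(0,\infty)\to(0,\infty)$, the sequence is *$\varphi$-lacunary* if $r_{k+1}\le\varphi(r_k)$ for all $k$. Every scale sequence has a $\varphi$-lacunary subsequence.

### 1.2 Previous results

The best Frostman-type result for $\underline{\dim}_{\rm MB}$ known to us is the following.

**Theorem (Falconer–Zhang [FZ, Theorem 2.7]).** *Let $E\subset\mathbb R^d$ be compact. Then $\underline{\dim}_{\rm MB}E$ is the supremum of those $s$ for which some nonempty $F\subset E$ has the following property: every scale sequence has a subsequence $(r_{k_i})$ for which there is a measure $\mu$ with $\operatorname{spt}\mu=F$ and $\mu(B(x,r_{k_i}))\le r_{k_i}^s$ for all $x$ and $i$.*

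For Hausdorff and packing dimension, such results pass to analytic sets by compact approximation. Indeed, analytic subsets of $\mathbb R^d$ of infinite $s$-dimensional Hausdorff or packing measure contain compact sets of finite positive measure [D, JP].

Järvenpää, Myllyoja and Seuret [JMS] state that they do not know whether $\underline{\dim}_{\rm MB}$ can be approximated from inside by compact sets. For this reason one of their theorems is restricted to compact sets. (Haase [H] studied dimensions of analytic sets defined by covering numbers. We have not been able to consult the full text of that note, and we rely on [JMS] for the status of this question.)

Zindulka [Z] introduced the *directed lower packing dimension*
$$\dim_{\to}E=\inf\Big\{\sup_n\underline{\dim}_{\rm B}E_n:\ E_1\subset E_2\subset\cdots,\ \bigcup_nE_n=E\Big\}.$$
He solved a problem of Hu and Taylor by showing that, for $E\subset\mathbb R^d$, it equals $\inf_{Y\subset\mathbb R^d}\{\dim_{\rm P}(E\times Y)-\dim_{\rm P}Y\}$.

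Falconer and Zhang also studied the *upper correlation dimension*
$$\overline{\dim}_{\rm C}E=\sup_{\mu\in\mathcal P(E)}\limsup_{r\to0}\frac{\log I_\mu(r)}{\log r}.$$
They deduced $\underline{\dim}_{\rm MB}E\le\overline{\dim}_{\rm C}E$ from the theorem above [FZ, Proposition 3.1].

### 1.3 New results

**Theorem A.** *Let $E\subset X$ be a nonempty analytic set and let $h$ be a gauge. Assume that $X=\mathbb R^d$, or that $h(2r)=O(h(r))$ as $r\to0$. The following are equivalent.*

1. *$E$ is not $\sigma$-finite for $\nu^h$.*
2. *There are a compact $K\subset E$ and a function $\varphi$ such that, for every $\varphi$-lacunary $(r_k)$, some probability measure $\mu$ with $\operatorname{spt}\mu=K$ satisfies $m_\mu(r_k)=o(h(r_k))$.*
3. *There is $\varphi$ such that, for every $\varphi$-lacunary $(r_k)$, some $\mu\in\mathcal P(E)$ satisfies $m_\mu(r_k)=o(h(r_k))$.*
4. *Statement 3 holds with $I_\mu$ in place of $m_\mu$.*
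5. *There is a compact $K\subset E$ such that, for every scale sequence $(r_k)$, some probability measure $\mu$ with $\operatorname{spt}\mu=K$ satisfies $m_\mu(r_k)=o(h(r_k))$ along a subsequence.*

*Consequently,*
$$\underline{\dim}_{\rm MB}E=\sup_\varphi\ \inf_{(r_k)\ \varphi\text{-lacunary}}\ \sup_{\mu\in\mathcal P(E)}\ \liminf_{k\to\infty}\frac{\log m_\mu(r_k)}{\log r_k}.\tag{1}$$
*If $X=\mathbb R^d$, then in statement 4 one may replace $I_\mu(r)$ by $r^d\int_{|z|\le1/r}|\widehat\mu(z)|^2dz$.*

The Falconer–Zhang theorem follows from the equivalence of 1 and 5, for compact $E\subset\mathbb R^d$ and $h(r)=r^s$. Theorem A improves on it in four ways.

- It holds for analytic sets in any complete separable metric space.
- It loses nothing in the exponent, and in $\mathbb R^d$ it holds for every gauge.
- In statement 2, the bound holds along the whole of every sufficiently lacunary sequence.
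- In statement 3, the converse needs no auxiliary set and no support condition.

The last three improvements apply already to compact subsets of the line.

The compact set comes from the next theorem, which needs no assumption on the gauges.

**Theorem B.** *Let $g,h$ be gauges, and let $E\subset X$ be analytic and not $\sigma$-finite for $\nu^h$. There is a nonempty compact $K\subset E$ with the following properties.*

**(a)** *Every nonempty relatively open $V\subset K$ has $\nu_0^h(V)=\infty$. In particular, $K$ is not $\sigma$-finite for $\nu^h$.*

**(b)** *Every $\mu\in\mathcal P(K)$ is concentrated on a $\sigma$-compact set $L$ with $\nu^g(L)=0$ and $\underline{\dim}_{\rm MB}L=0$.*

**(c)** *For every $\mu\in\mathcal P(K)$ there is a scale sequence $(r_j)$ such that $\log\mu(B(x,r_j))/\log r_j\to0$ for $\mu$-almost every $x$.*

Part (c) shows that the measure in Theorem A must depend on the sequence. This remains so if one asks only for almost-everywhere bounds along subsequences.

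**Corollary C.** *Let $E\subset X$ be a nonempty analytic set and let $h$ be a gauge.*

**(a)** *With suprema over compact $K\subset E$,*
$$\nu^h(E)=\sup_K\nu^h(K),\qquad \underline{\dim}_{\rm MB}E=\sup_K\underline{\dim}_{\rm MB}K .$$

**(b)** *Either $E$ is $\sigma$-finite for $\nu^h$, or $E$ contains a compact set of infinite $\nu^h$-measure that has no subset of finite positive $\nu^h$-measure.*

**(c)** *There is a compact $K\subset[0,1]^d$ with $\underline{\dim}_{\rm MB}K=d$ such that every $\mu\in\mathcal P(K)$ is concentrated on a set of modified lower box dimension $0$.*

Part (a) answers the question in [JMS]. As those authors observe, it extends their hitting theorem for random covering sets [JMS, Theorem 1.10(iii)] to analytic sets. Part (b) says that the analogue of the subset theorems of [D, JP] fails inside *every* non-$\sigma$-finite analytic set.

One cannot simply delete the support condition from the Falconer–Zhang theorem. Our last theorem identifies the dimension that results. For a scale sequence $S=(r_k)$, define $\underline{\dim}^S_{\rm MB}$ in the same way as $\underline{\dim}_{\rm MB}$, but with $\underline{\dim}_{\rm B}A$ replaced by $\liminf_k\log M_{r_k}(A)/(-\log r_k)$.

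**Theorem D.** *For every nonempty analytic $E\subset X$,*
$$\dim_\to E=\inf_{(r_k)}\ \sup_{\mu\in\mathcal P(E)}\ \limsup_{k\to\infty}\frac{\log m_\mu(r_k)}{\log r_k},\qquad 
\overline{\dim}_{\rm C}E=\sup_S\underline{\dim}^S_{\rm MB}E,\tag{2}$$
*where $(r_k)$ and $S$ range over all scale sequences. In particular,*
$$\underline{\dim}_{\rm MB}E\le\dim_\to E\le\overline{\dim}_{\rm C}E.$$

This gives a Frostman lemma for the Hu–Taylor dimension and a description of $\overline{\dim}_{\rm C}$ that does not involve measures. The first inequality can be strict for compact sets [Z, Example 4.2]. So the second strictly improves the lower bound in [FZ, Proposition 3.1].

Section 6 shows that Theorem A is sharp in two further respects.

## 2. Preliminaries

The function $M_r$ is monotone and finitely subadditive. Since separation is defined by a strict inequality, $M_r(\overline A)=M_r(A)$. We use four elementary facts.

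**(F1)** A set is $\sigma$-finite for $\nu^h$ if and only if it is covered by countably many closed sets $F_i$ with $\nu_0^h(F_i)<\infty$. This is immediate from the definitions.

**(F2)** Let $s>0$. If $\underline{\dim}_{\rm MB}E<s$, then $E$ is $\sigma$-finite for $\nu^s$. If $E$ is $\sigma$-finite for $\nu^s$, then $\underline{\dim}_{\rm MB}E\le s$.

Indeed, $\underline{\dim}_{\rm B}A<s$ implies $\nu_0^s(A)=0$, and $\nu_0^s(A)<\infty$ implies $\underline{\dim}_{\rm B}A\le s$.

**(F3)** For a Borel probability measure $\mu$ and a set $A$ with $M_{r/2}(A)<\infty$,
$$\mu(\overline A)^2\le M_{r/2}(A)\,I_\mu(r).$$

Indeed, a maximal $(r/2)$-separated subset of $\overline A$ gives a partition of $\overline A$ into at most $M_{r/2}(A)$ Borel sets $D_i$ of diameter at most $r$. We have $\sum_i\mu(D_i)^2\le I_\mu(r)$. Now apply Cauchy–Schwarz, as in [FZ, Lemma 2.2].

**(F4)** Under the assumption of Theorem A, for each $c>0$,
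$$\nu_0^h(A)<\infty\iff\liminf_{r\to0}M_{cr}(A)h(r)<\infty.$$

In $\mathbb R^d$ this holds because $M_{cr}(A)\asymp M_r(A)$. In the other case it holds because $h(cr)\asymp h(r)$ for small $r$.

The following reduction is a standard device for analytic sets.

**Lemma 1.** *Let $\mathcal S$ be a family of subsets of $X$. Suppose that the analytic set $E$ is not covered by countably many members of $\mathcal S$. Then there are a nonempty complete separable metric space $(Y,\tau)$ and a $1$-Lipschitz map $f:Y\to E$ such that $f(U)\notin\mathcal S$ for every nonempty open $U\subset Y$.*

*Proof.* Write $E=f(Z)$, with $f$ continuous and $Z$ complete and separable. Adding $\rho(f(z),f(z'))$ to the metric of $Z$ preserves its topology and completeness, and makes $f$ $1$-Lipschitz.

Let $Z_0$ be the union of all open $W\subset Z$ such that $f(W)$ is covered by countably many members of $\mathcal S$. By the Lindelöf property, $f(Z_0)$ is so covered. Hence the closed set $Y=Z\setminus Z_0$ is nonempty.

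If $W$ is open and $f(W\cap Y)\in\mathcal S$, then $f(W)\subset f(W\cap Y)\cup f(Z_0)$. Thus $W\subset Z_0$, and $W\cap Y$ is empty. ∎

## 3. Compact subsets

Let $T$ be a relatively closed subset of $(0,\infty)$ with $\inf T=0$. Call $A\subset X$ *$(h,T)$-large* if $M_r(A)h(r)\to\infty$ as $r\to0$ in $T$.

We build a compact set as the closure of a tree of points. Each point eventually receives nearby children at every stage, so every neighbourhood is large at all small scales. However, a point born at stage $b$ receives no children before stage $3b$. Each branch of the tree therefore moves only at a very sparse set of stages, and this is what makes all measures on the set small.

**Proposition 2.** *Let $g,h$ be gauges. Let $(Y,\tau)$ be a nonempty complete metric space and let $f:Y\to X$ be $1$-Lipschitz. Suppose that $f(U)$ is $(h,T)$-large for every nonempty open $U\subset Y$.*

*Then there are a nonempty compact $K\subset f(Y)$, closed sets $A_k\subset K$, and a scale sequence $\delta_k\le2^{-k}$ such that:*

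**(i)** *every nonempty relatively open subset of $K$ is $(h,T)$-large;*

**(ii)** *$A_k$ is a union of at most $1/(k\,g(\delta_k))$ closed sets of diameter at most $\delta_k$;*

**(iii)** *$\#\{1\le k\le n:x\notin A_k\}\le1+\log_3n$ for all $x\in K$ and $n\ge1$.*

*Proof.* Write $U(y,\varepsilon)$ for open balls in $Y$, and put $p(k)=\lfloor k/3\rfloor$. Note that $p(k+1)\le k-1$ for all $k\ge1$.

*Construction.* We choose finite sets $Q_0\subset Q_1\subset\cdots\subset Y$ and positive numbers $\varepsilon_k,t_k$ such that, for $k\ge1$,
$$M_r\big(f(U(y,\varepsilon_k))\big)h(r)>k\qquad\text{for all }y\in Q_{p(k)},\ r\in T\cap(0,t_k].\tag{3}$$
Start with any singleton $Q_0=\{y_0\}$ and with $\varepsilon_1=1/4$. The hypothesis gives $t_1$ satisfying (3) for $k=1$.

Suppose that $Q_0,\dots,Q_{k-1}$, $\varepsilon_k$ and $t_k$ have been chosen. Stage $k$ has three steps.

First, choose $0<\varepsilon_{k+1}\le\varepsilon_k/2$ such that
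$$\#Q_{k-1}\cdot g(4\varepsilon_{k+1})\le1/k.\tag{4}$$

Second, choose $0<t_{k+1}\le t_k/2$ such that (3) holds for $k+1$. This is possible because $Q_{p(k+1)}$ is already defined and finite.

Third, for each $y\in Q_{p(k)}$ choose a finite set $P_k(y)\subset U(y,\varepsilon_k)$ such that
$$M_r\big(f(P_k(y))\big)h(r)>k\qquad\text{for all }r\in T\cap[t_{k+1},t_k].\tag{5}$$
To see that this is possible, note that (3) gives a suitable finite set for each individual $r$. The same set works for all $r'$ near $r$, because $h$ is continuous and a finite $r$-separated set remains $r'$-separated. Since $T\cap[t_{k+1},t_k]$ is compact, a finite union of such sets satisfies (5).

Complete the stage by setting
$$Q_k=Q_{k-1}\cup\bigcup_{y\in Q_{p(k)}}P_k(y).$$

*Ancestry.* Let $Q=\bigcup_kQ_k$. Say that $z\in Q_k\setminus Q_{k-1}$ is *born at time $k$*, and assign to it a parent $y\in Q_{p(k)}$ with $z\in P_k(y)$. The point $y_0$ is born at time $0$.

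Every $z\in Q$ has a chain of ancestors $y_0=z_0,z_1,\dots,z_m=z$. Their birth times $0=b_0<b_1<\dots<b_m$ satisfy
$$b_i\ge3b_{i-1},\qquad \tau(z_i,z_{i-1})<\varepsilon_{b_i}.$$
If $z_i$ is the last member of the chain with $b_i\le k$, then
$$\tau(z,z_i)\le\sum_{j>k}\varepsilon_j\le2\varepsilon_{k+1}.\tag{6}$$
So $Q$ lies within $2\varepsilon_{k+1}$ of the finite set $Q_k$, for every $k$. Thus $Q$ is totally bounded and $\overline Q$ is compact. Define
$$K=f(\overline Q),\qquad\delta_k=4\varepsilon_{k+1},\qquad A_k=K\cap\bigcup_{y\in Q_{k-1}}B(f(y),2\varepsilon_{k+1}).$$
Then $K$ is compact, $f(Q)$ is dense in $K$, and $\delta_k\le2^{-k}$.

*Verification.* A nonempty relatively open $V\subset K$ contains $f(y)$ for some $y\in Q$. For all large $k$ we have $y\in Q_{p(k)}$ and
$$f(P_k(y))\subset K\cap B(f(y),\varepsilon_k)\subset V.$$
By (5), $M_r(V)h(r)>k$ on $T\cap[t_{k+1},t_k]$ for all large $k$. This proves (i).

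Property (ii) follows from (4).

For (iii), first let $x=f(z)$ with $z\in Q$. If $k\ge1$ is not one of $b_1,\dots,b_m$, then the ancestor in (6) lies in $Q_{k-1}$, so $x\in A_k$. Since $b_i\ge3^{i-1}$ for $i\ge1$, at most $1+\log_3n$ of these birth times lie in $[1,n]$. This proves (iii) on $f(Q)$.

Now let $x\in K$ be arbitrary. The sets $A_1,\dots,A_n$ are closed. Hence any point of $f(Q)$ close enough to $x$ lies outside each of these sets that does not contain $x$. So (iii) holds for $x$ too. ∎

### Proof of Theorem B

Replacing $g$ by a larger gauge, we may assume that $g(r)\ge1/\log(e+1/r)$. By (F1), Lemma 1 applies with $\mathcal S=\{A:\nu^h_0(A)<\infty\}$. Apply Proposition 2 to the resulting map, with $T=(0,\infty)$.

**(a)** The first assertion is (i). If countably many closed sets cover $K$, then by Baire's theorem one of them contains a nonempty relatively open subset of $K$. By (F1), $K$ is not $\sigma$-finite.

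**(b)** Let $\mu\in\mathcal P(K)$. Integrating (iii) gives
$$\sum_{k=1}^n\mu(K\setminus A_k)\le1+\log_3n.$$
Hence $\liminf_k\mu(K\setminus A_k)=0$. Choose $k_1<k_2<\cdots$ with $\mu(K\setminus A_{k_j})\le2^{-j}$, and put
$$L_m=\bigcap_{j\ge m}A_{k_j},\qquad L=\bigcup_mL_m.$$
By Borel–Cantelli, $\mu(L)=1$. By (ii), $M_{\delta_{k_j}}(L_m)g(\delta_{k_j})\le1/k_j$ for $j\ge m$. So $\nu_0^g(L_m)=0$ for all $m$, and $\nu^g(L)=0$. The lower bound on $g$ then gives $\underline{\dim}_{\rm MB}L=0$.

**(c)** Fix $\eta>0$. If one of the sets in (ii) contains a point $x$ with $\mu(B(x,\delta_k))<\delta_k^\eta$, then that set has measure less than $\delta_k^\eta$. Therefore
$$\mu\{x\in A_k:\mu(B(x,\delta_k))<\delta_k^\eta\}\le\delta_k^\eta\log(e+1/\delta_k).$$
The right side is summable in $k$, because $\delta_k\le 2^{-k}$.

Almost every $x$ lies in $A_{k_j}$ for all large $j$. By Borel–Cantelli, almost every $x$ therefore satisfies $\mu(B(x,\delta_{k_j}))\ge\delta_{k_j}^\eta$ for all large $j$. Take $r_j=\delta_{k_j}$ and let $\eta\to0$ through a sequence. ∎

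### Proof of Corollary C

**(a)** If $0<s<\underline{\dim}_{\rm MB}E$, then (F2) and Theorem B(a) give a compact $K\subset E$ with $\underline{\dim}_{\rm MB}K\ge s$. This proves the dimension formula.

The measure formula follows from Theorem B(a) when $E$ is not $\sigma$-finite. Otherwise, by (F1), $E$ is covered by an increasing sequence of closed sets $F_n$ of finite $\nu^h$-measure. Then $\nu^h(E\cap F_n)\to\nu^h(E)$.

The restriction of $\nu^h$ to $F_n$ is a finite Borel measure on a complete separable metric space, and analytic sets are universally measurable. So $\nu^h(E\cap F_n)$ is the supremum of the measures of the compact subsets of $E\cap F_n$.

**(b)** Suppose that $E$ is not $\sigma$-finite, and take $K$ from Theorem B with $g=h$. If $A\subset K$ and $0<\nu^h(A)<\infty$, then $\nu^h(A\cap\cdot)/\nu^h(A)$ belongs to $\mathcal P(K)$. This measure vanishes on every $\nu^h$-null Borel set, contradicting Theorem B(b).

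**(c)** Let $h(r)=r^d\log(e+1/r)$. Sets with $\nu_0^h<\infty$ are Lebesgue null, so $[0,1]^d$ is not $\sigma$-finite for $\nu^h$. The set $K$ from Theorem B is then not $\sigma$-finite for $\nu^s$, for any $0<s<d$. Apply (F2) and Theorem B(b). ∎

## 4. Frostman measures

The next construction spreads mass evenly at successive scales, as in [C] and [FZ]. Compactness makes the required gap between scales independent of the sequence. Full support is obtained by a weighted sum.

**Proposition 3.** *Let $K$ be nonempty and compact. Suppose that $M_{4r}(V)h(r)\to\infty$ as $r\to0$ in $T$, for every nonempty relatively open $V\subset K$. Then there is $\varphi$ such that, for every $\varphi$-lacunary sequence $(r_k)$ in $T$, some probability measure $\mu$ satisfies $\operatorname{spt}\mu=K$ and $m_\mu(r_k)=o(h(r_k))$.*

*Proof.* Given $t>0$, cover $K$ by finitely many nonempty relatively open sets of diameter at most $t/2$. Choose $0<\varphi(t)\le t/2$ so that each of these sets $V$ satisfies $M_{4r}(V)h(r)\ge1/t$ for all $r\in T\cap(0,\varphi(t)]$.

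For each such $r$ and each $x\in K$, we can then fix a nonempty finite $4r$-separated set
$$P(x,t,r)\subset K\cap B(x,t/2)\quad\text{with}\quad\frac1{\#P(x,t,r)}\le t\,h(r).$$

Let $(r_k)\subset T$ be $\varphi$-lacunary. Let $(x_j)_{j\ge1}$ list each point of a countable dense subset of $K$ infinitely often.

Fix $j$ and define random points $\xi_j,\xi_{j+1},\dots$ as follows. Put $\xi_j=x_j$. Given $\xi_j,\dots,\xi_k$, choose $\xi_{k+1}$ uniformly from $P(\xi_k,r_k,r_{k+1})$. Each $\xi_k$ takes only finitely many values.

We have $\rho(\xi_k,\xi_{k+1})\le r_k/2$ and $r_{k+1}\le r_k/2$. So the points converge to some $\xi\in K$, with $\rho(\xi,\xi_k)\le r_k$ for all $k\ge j$. Let $\mu_j$ be the law of $\xi$. Then $\mu_j(B(x_j,r_j))=1$.

A ball of radius $2r_k$ contains at most one point of a $4r_k$-separated set. Conditioning on $\xi_{k-1}$ therefore gives, for all $k>j$ and $z\in X$,
$$\mu_j(B(z,r_k))\le\mathbb P\big(\xi_k\in B(z,2r_k)\big)\le r_{k-1}h(r_k).\tag{7}$$

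Put
$$w_j=2^{-j}h(r_j),\qquad W=\sum_jw_j,\qquad\mu=W^{-1}\sum_jw_j\mu_j.$$
Every nonempty relatively open subset of $K$ contains some $K\cap B(x_j,r_j)$, so $\operatorname{spt}\mu=K$.

Use (7) for $j<k$, and use $h(r_j)\le h(r_k)$ for $j\ge k$. For $k\ge2$ this gives
$$m_\mu(r_k)\le\big(r_{k-1}+2^{1-k}W^{-1}\big)h(r_k)=o(h(r_k)).\qquad∎$$

### Proof of Theorem A

**$1\Rightarrow2$.** Take $K$ from Theorem B. By (F4), Proposition 3 applies with $T=(0,\infty)$.

**$2\Rightarrow3\Rightarrow4$.** These are immediate.

**$2\Rightarrow5$.** Pass to a $\varphi$-lacunary subsequence.

**$4\Rightarrow1$ and $5\Rightarrow1$.** Suppose that $E$ is $\sigma$-finite. By (F1) and (F4), there are closed sets $F_i$ covering $E$ and finite constants $C_i$ such that each set
$$T_i=\{r>0:M_{r/2}(F_i)h(r)\le C_i\}$$
has infimum $0$. By (F3), every Borel probability measure $\mu$ satisfies
$$\mu(F_i)^2\le C_i\,\frac{I_\mu(r)}{h(r)}\qquad(r\in T_i).\tag{8}$$

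Given any $\varphi$, choose recursively a $\varphi$-lacunary sequence that visits every $T_i$ infinitely often. If $I_\mu(r_k)=o(h(r_k))$, then (8) gives $\mu(F_i)=0$ for all $i$. So $\mu\notin\mathcal P(E)$, and statement 4 fails.

Given a nonempty compact $K\subset E$, Baire's theorem gives $i$ such that $F_i\cap K$ has nonempty interior in $K$. Every $\mu$ with support $K$ has $\mu(F_i)>0$. By (8), statement 5 fails for any scale sequence in $T_i$.

**Formula (1).** Its right side is nonnegative. If $0<s<\underline{\dim}_{\rm MB}E$, then (F2) and $1\Rightarrow3$ show that the right side is at least $s$. If the right side exceeds $s>0$, then statement 3 holds for $h(r)=r^s$. Hence $\underline{\dim}_{\rm MB}E\ge s$ by $3\Rightarrow1$ and (F2).

**The Fourier form.** Put $\widehat\mu(z)=\int e^{ix\cdot z}d\mu(x)$ and $J_\mu(r)=r^d\int_{|z|\le1/r}|\widehat\mu(z)|^2dz$. It suffices to check the standard comparison $J_\mu(r)\asymp I_\mu(r)$.

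Take a smooth even $\psi\ge0$ supported in $B(0,1/2)$ with $\int\psi=2$. Then $\widehat\psi$ is real, and $\widehat\psi\ge2\cos(1/2)>1$ on $B(0,1)$. So $\chi=\psi*\psi$ is supported in $B(0,1)$ and satisfies $\widehat\chi\ge\mathbf 1_{B(0,1)}$. By Fubini's theorem and Fourier inversion,
$$I_\mu(r)\le\iint\widehat\chi\Big(\frac{x-y}r\Big)d\mu(x)d\mu(y)=r^d\!\int\chi(rz)|\widehat\mu(z)|^2dz\le\|\chi\|_\infty J_\mu(r),$$
$$J_\mu(r)\le r^d\!\int\widehat\chi(rz)|\widehat\mu(z)|^2dz=(2\pi)^d\!\iint\chi\Big(\frac{x-y}r\Big)d\mu(x)d\mu(y)\le(2\pi)^d\|\chi\|_\infty I_\mu(r).$$
This completes the proof. ∎

## 5. Proof of Theorem D

Lower box dimension is not finitely stable, so countable covers cannot in general be made increasing. We avoid this difficulty by taking limits along an ultrafilter.

**Lemma 4.** *Let $E$ be analytic, $s>0$, and $(r_k)$ a scale sequence. At least one of the following holds.*

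**(α)** *$E$ is an increasing union of sets $E_n$ with $\liminf_kM_{4r_k}(E_n)r_k^s<\infty$.*

**(β)** *Some $\mu\in\mathcal P(E)$ satisfies $\liminf_km_\mu(r_k)/r_k^s=0$.*

*Proof.* Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. Taking limits in $[0,\infty]$, put
$$\mathcal S=\Big\{A\subset X:\lim_{k\to\mathcal U}M_{4r_k}(A)r_k^s<\infty\Big\}.$$
This family is closed under subsets and finite unions. The limit along $\mathcal U$ is at least the lower limit. So (α) holds if countably many members of $\mathcal S$ cover $E$.

Otherwise, take $f:Y\to E$ from Lemma 1. Let $U_1,U_2,\dots$ be nonempty open sets forming a base of $Y$. For each $j$, the set
$$\{k:M_{4r_k}(f(U_i))r_k^s>j\text{ for all }i\le j\}$$
belongs to $\mathcal U$ and is therefore infinite. Choose $k_j$ in this set, with $k_1<k_2<\cdots$.

Take $h(r)=r^s$ and $T=\{4r_{k_j}:j\ge1\}$. Then $f(U)$ is $(h,T)$-large for every nonempty open $U\subset Y$. Proposition 2 gives a nonempty compact $K\subset E$ whose nonempty relatively open subsets are all $(h,T)$-large.

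Proposition 3 now applies with the set of scales $\{r_{k_j}:j\ge1\}$. Applying it to a sufficiently lacunary subsequence gives (β). ∎

**The first formula in (2).** Both sides are nonnegative. Let $0<s<\dim_\to E$. Then (α) fails for every scale sequence, since it would give $\underline{\dim}_{\rm B}E_n\le s$ for all $n$. So (β) always holds, and the right side is at least $s$.

Conversely, let $s>\dim_\to E$. Write $E$ as an increasing union of sets $E_n$ with $\underline{\dim}_{\rm B}E_n<s$. By a diagonal choice, as in [Z, §2], there is a scale sequence with $M_{r_n/2}(E_n)\le r_n^{-s}$ for all $n$.

For every $\mu\in\mathcal P(E)$ we have $\mu(\overline{E_n})\to1$. By (F3),
$$m_\mu(r_n)\ge I_\mu(r_n)\ge\mu(\overline{E_n})^2r_n^s.$$
So the right side is at most $s$.

**The second formula in (2).** Let $S=(r_k)$ and $0<s<\underline{\dim}^S_{\rm MB}E$. Then (α) fails for the sequence $(r_k/4)$. By (β) and $I_\mu\le m_\mu$, we get $\overline{\dim}_{\rm C}E\ge s$.

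Conversely, let $0<s<\overline{\dim}_{\rm C}E$. Choose $\mu\in\mathcal P(E)$ and a scale sequence with $I_\mu(r_k)\le r_k^s$. Every countable cover of $E$ has a member $A$ with $\mu(\overline A)>0$. By (F3),
$$M_{r_k/2}(A)\ge\mu(\overline A)^2r_k^{-s}\quad\text{for all }k.$$
Hence $\underline{\dim}_{\rm MB}^SE\ge s$ for $S=(r_k/2)$.

Finally, $\underline{\dim}_{\rm MB}E\le\dim_\to E$ by definition. The first formula and $I_\mu\le m_\mu$ give $\dim_\to E\le\overline{\dim}_{\rm C}E$. ∎

## 6. Sharpness of Theorem A

### 6.1 Analyticity

A Bernstein subset of $[0,1]$ has full outer Lebesgue measure, so its modified lower box dimension is $1$. Its compact subsets are countable, so every measure in (1) has an atom and the right side of (1) is $0$.

The same failure occurs for a coanalytic set in Gödel's constructible universe. There, Slaman [S] constructs a coanalytic set of positive Hausdorff dimension all of whose closed subsets are countable. So the extension of Theorem A to coanalytic sets cannot be proved in ZFC, if ZFC is consistent.

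### 6.2 Positive measure does not give an $O(h)$ bound

The classical Frostman lemma suggests that $\nu^h(E)>0$ might yield measures with $m_\mu(r_k)=O(h(r_k))$. This is false, both for sufficiently lacunary sequences and in the subsequence form.

**Proposition 5.** *There are a compact $F\subset\mathbb R$ with $0<\nu^{1/3}(F)<\infty$ and a scale sequence $(r_k)$ such that $m_\mu(r_k)/r_k^{1/3}\to\infty$ for every $\mu\in\mathcal P(F)$.*

*Proof.* For $k\ge0$ let
$$W_k=\big(\{0\}\times\{0,1\}^{2k}\big)\cup\big(\{1\}\times\{0\}^k\times\{0,1,2,3\}^k\big).$$
This set consists of $2^{2k+1}$ words of length $2k+1$. Let $F$ be the set of numbers $\sum_{i\ge1}\omega_i8^{-i}$ whose digit sequence is a concatenation $w_0w_1\cdots$ with $w_k\in W_k$. The block $w_k$ occupies positions $k^2+1,\dots,(k+1)^2$.

Let $\lambda$ be the measure obtained by choosing the blocks independently and uniformly. Let $G_k\subset F$ be the closed set where $w_k$ starts with $0$.

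A *level-$n$ cylinder* is a nonempty subset of $F$ obtained by prescribing the first $n$ digits. Such cylinders have diameter at most $\frac378^{-n}$ and mutual distances at least $\frac478^{-n}$. So, for $A\subset F$, the number $N_n(A)$ of level-$n$ cylinders meeting $A$ equals $M_{8^{-n}/2}(A)$.

Every level-$n$ cylinder has $\lambda$-measure at least $2^{-n}$. Equality holds if $k^2<n\le(k+1)^2$ and the cylinder lies in $G_k$. Let $A\subset F$ be closed, and let $A^{(n)}$ be the union of the level-$n$ cylinders meeting $A$. Then
$$\lambda(A\cap G_k)\le2^{-n}N_n(A)\le\lambda(A^{(n)})\qquad\big(k^2<n\le(k+1)^2\big).\tag{9}$$

As $n\to\infty$, the right side tends to $\lambda(A)$. The left side tends to $\lambda(A)/2$, because $\lambda(G_k)=1/2$ and $G_k$ is independent of $A^{(m)}$ whenever $m\le k^2$. Hence $\nu_0^{1/3}(A)\asymp\lambda(A)$ for all closed $A\subset F$, with absolute constants. It follows that $0<\nu^{1/3}(F)<\infty$.

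Put $n_k=k^2+k+1$ and $r_k=8^{-n_k}$. Suppose that some $\mu\in\mathcal P(F)$ satisfies $m_\mu(r_k)\le C2^{-n_k}$ for all $k$ in an infinite set $\Lambda$.

The set $F\setminus G_k$ consists of $2^{k^2}$ cylinders of level $n_k$. So $\mu(F\setminus G_k)\le C2^{-k-1}$ for $k\in\Lambda$. For large $m$, the closed set
$$A=\bigcap_{k\in\Lambda,\ k\ge m}G_k$$
therefore has $\mu(A)>0$. By independence, $\lambda(A)=0$. But (9) gives
$$\mu(A)\le C2^{-n_k}N_{n_k}(A)\le C\lambda(A^{(n_k)})\to0$$
as $k\to\infty$ in $\Lambda$. This is a contradiction. ∎

## References

[C] C. D. Cutler, *Strong and weak duality principles for fractal dimension in Euclidean space*, Math. Proc. Cambridge Philos. Soc. 118 (1995), 393–410.

[D] R. O. Davies, *Subsets of finite measure in analytic sets*, Indag. Math. 14 (1952), 488–489.

[FZ] K. J. Falconer and S. Zhang, *Frostman and Fourier characterisations of fractal dimensions*, arXiv:2505.21217.

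[H] H. Haase, *The dimension of analytic sets*, Acta Univ. Carolin. Math. Phys. 29 (1988), no. 2, 15–18.

[JMS] E. Järvenpää, M. Myllyoja and S. Seuret, *Hitting probabilities and the Ekström–Persson conjecture*, arXiv:2506.10448.

[JP] H. Joyce and D. Preiss, *On the existence of subsets of finite positive packing measure*, Mathematika 42 (1995), 15–24.

[S] T. A. Slaman, *On capacitability for co-analytic sets*, New Zealand J. Math. 52 (2021), 865–869.

[Z] O. Zindulka, *Packing measures and dimensions on Cartesian products*, Publ. Mat. 57 (2013), 393–420; arXiv:1208.5522.
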